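\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{namedinner}{Assumption}
\newenvironment{named}[1]{\renewcommand\thenamedinner{#1}\namedinner}{\endnamedinner}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Local polynomial $M$-estimation with non-smooth contrasts for continuous-time locally stationary processes}
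\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove asymptotic normality of localized $M$-estimators for continuous-time processes with a locally stationary approximation. The contrast may be a difference of two convex functions, so it need be neither differentiable nor convex. For such contrasts, a projective $L^1$-condition on square integrable scores yields a limit theorem for all non-negative kernels of bounded variation and for low and high sampling frequencies, without undersmoothing. Our theorem contains the one of Str\"oh (2021), whose rate is slower than $N^{-1/3}$, and gives the rate $N^{-k/(2k+1)}$ for parameter curves with $k$ derivatives. A Gaussian example shows that undersmoothing cannot be avoided if the dependence of each stationary approximation is only controlled separately.\\
As applications, we treat least squares and robust estimators for time-varying L\'evy-driven Ornstein-Uhlenbeck processes with finite variance. We also prove asymptotic normality of the localized quasi-maximum likelihood and Whittle estimators for time-varying L\'evy-driven state space models, which had been left open.
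\end{abstract}

\section{Introduction}
A locally stationary process resembles, near each point $u$ of rescaled time, a stationary process $\tilde Y_u$. A parameter of $\tilde Y_u$ can therefore be estimated by minimizing a contrast over a short window around $u$. In continuous time, this program was carried out by Str\"oh \cite{S}, based on limit theorems of Stelzer and Str\"oh \cite{SS}.

The main result \cite[Theorem 3.5]{S} gives asymptotic normality under four restrictions. The contrast is twice differentiable, the kernel is rectangular, the sampling distance does not tend to zero on the time scale of $\tilde Y_u$, and the window is so short that the non-stationarity is negligible. The last restriction keeps the rate of convergence slower than $N^{-1/3}$. For state space models, asymptotic normality of the quasi-maximum likelihood and Whittle estimators is left open in \cite[Remarks 5.13 and 5.19]{S}.

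More is known in discrete time. Smooth contrasts are treated in \cite{DRW} under functional dependence and in \cite{BDW} for contractive infinite memory models. Kristensen and Lee \cite{KL} obtain the limit law and the bias of local polynomial estimators, provided that the contrast is twice differentiable and the score is a martingale difference. The latter property generally fails for sampled L\'evy-driven state space models. Non-differentiable convex losses are studied in \cite{ZW,LZ} for quantile curves and linear regression. The empirical process theory of \cite{PR1,PR2} covers general function classes. It requires a Bernoulli shift representation and an entropy condition tied to the decay of the functional dependence measure.

In this paper we remove all four restrictions. Theorem \ref{thm:main} covers contrasts that are differences of convex functions, such as absolute deviations in non-linear models or truncated squares. It needs no martingale structure, no Bernoulli shift representation and no moments of the score beyond uniform square integrability. Dependence enters through ergodicity and a joint version of the criterion of Dedecker and Rio \cite{DR}. As far as we know, the theorem is new in discrete time as well. Unlike some of the papers above, we keep the Lipschitz form of local stationarity from \cite{SS} and work at a fixed point $u$.

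Our dependence condition bounds variances but no higher moments, which is too little for the usual chaining arguments. The main step, Lemma \ref{lem:peel}, avoids chaining. A convex function is close to a quadratic form on a ball as soon as it is close at finitely many points, and the number of points does not depend on the radius. Hence pointwise first moment bounds can be summed over all dyadic scales. This combines the convexity lemma (see \cite{P91}), usually applied at one scale, with the classical peeling device (see \cite[Theorem 5.52]{V}). The resulting bound is two-sided, so it passes to differences of convex functions.

Section \ref{sec2} describes the setting. Section \ref{sec3} contains the main theorem and an example showing that the dependence has to be controlled jointly. Ornstein-Uhlenbeck processes and state space models are treated in Sections \ref{sec4} and \ref{sec5}, and the proofs are collected in Section \ref{sec6}.

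\subsection{Notation}
We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the $L^p$-norm, $A'$ for a transpose and $\otimes$ for the Kronecker product. For a random vector $X$ we put $\bar X=X-EX$. The symbol $\nabla$ refers to the parameter. Constants $C,c>0$ may change from line to line, and limits are taken as $N\to\infty$ unless stated otherwise. All processes are jointly measurable. A stationary process $A$ in $L^p$ is then continuous in $L^p$, since $E|A(h)-A(0)|^p=E\int_0^1|A(s+h)-A(s)|^pds\to0$ as $h\to0$.

\section{Locally stationary approximations and projective dependence}\label{sec2}
\subsection{Locally stationary approximations}
\begin{Definition}[{\cite[Definition 2.1]{SS}}]
Real stationary processes $\tilde Y_v$, $v\in\R$, form a locally stationary approximation of processes $Y_N$, $N\in\N$, for $q\ge1$ if $\sup_v\|\tilde Y_v(0)\|_q<\infty$ and, for all $s,t,v,N$,
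\begin{equation}\tag{LS}\label{LS}
\|\tilde Y_t(s)-\tilde Y_v(s)\|_q\le C|t-v|,\qquad \|Y_N(t)-\tilde Y_t(Nt)\|_q\le C/N.
\end{equation}
\end{Definition}

Ergodicity, which is part of the definition in \cite{SS}, is imposed separately below. Fix $\Delta>0$, a point $u$ and a compact neighborhood $U$ of $u$, and put
\[
Z_N(t)=\big(Y_N(t+\Delta(1-k)/N)\big)_{k\ge0},\qquad \tilde Z_v(s)=\big(\tilde Y_v(s+\Delta(1-k))\big)_{k\ge0}.
\]
Functions of a sequence $z=(z_k)_{k\ge0}$ need only be defined on a measurable set that contains each of these vectors almost surely.

\begin{Definition}
A measurable function $F(z)$ is regular if $F(\tilde Z_u(0))\in L^1$ and, for all $t,v\in U$, $s\in\R$ and $N\in\N$,
\[
\|F(\tilde Z_t(s))-F(\tilde Z_v(s))\|_1\le C|t-v|,\qquad \|F(Z_N(t))-F(\tilde Z_t(Nt))\|_1\le C/N.
\]
A family of functions is uniformly regular if one constant $C$ serves for all of them.
\end{Definition}

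Under \eqref{LS}, the $k$-th coordinates of $Z_N(t)$ and $\tilde Z_t(Nt)$ differ by at most $C(k+1)/N$ in $L^q$. Hence the functions of class $\mathcal L^{p,q}_\infty(\alpha)$ with $\sum k\alpha_k<\infty$ that are used in \cite{S} are regular \cite[Proposition 2.11]{SS}.

\begin{Assumption}\label{ass:obs}
The sampling times are $\tau_i=u+i\delta_N$, $|i|\le m_N=\lfloor b_N/\delta_N\rfloor$, where $b_N\to0$ and $h_N=N\delta_N\to\delta\in[0,\infty]$. The effective sample size
\[
n_N=b_N/\delta_N\quad\text{if }\delta>0,\qquad n_N=Nb_N\quad\text{if }\delta=0
\]
tends to infinity.
\end{Assumption}

This assumption is in force throughout. The schemes (O1) and (O2) of \cite{S} are $h_N\equiv\delta$ and $\delta=\infty$. We put $\lambda_N=\delta_N/b_N$, $x_i=i\lambda_N$ and $s_i=N\tau_i$ for $i\in\Z$. Note that $\lambda_N\to0$ and $n_N/N\to0$.

\subsection{Ergodicity and projective dependence}
\begin{Definition}
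A stationary process $A$ is $0$-ergodic if it is ergodic. It is $\delta$-ergodic for $0<\delta<\infty$ if $(A(k\delta))_{k\in\Z}$ is ergodic. It is $\infty$-ergodic if $(A(0),A(s))$ converges in law to a pair of independent variables as $s\to\infty$.
\end{Definition}

If $\tilde Y_u$ is mixing in the ergodic-theoretic sense, as every L\'evy-driven moving average is, then all processes $F(\tilde Z_u(\cdot))$ are $\delta$-ergodic for every $\delta$.

\begin{Definition}
A family $\Xi$ of stationary $\R^d$-valued processes satisfies condition \textup{(D)} if the variables $|\xi(0)|^2$, $\xi\in\Xi$, are uniformly integrable, all members are adapted to one filtration $(\F_s)$, and there is a non-increasing integrable $\kappa:[0,\infty)\to[0,\infty)$ with
\[
E\Big[|\bar\zeta(s)|\,\big|E[\bar\xi(s+h)\mid\F_s]\big|\Big]\le\kappa(h),\qquad \xi,\zeta\in\Xi,\ s\in\R,\ h\ge0.
\]
\end{Definition}

Recall that the $\theta$-coefficient $\theta(h)$ of $\xi$ is the supremum of $|\mathrm{Cov}(F,G(\xi(t)))|$ over $t\ge h$, bounded $1$-Lipschitz functions $G$, and functions $|F|\le1$ of finitely many $\xi(s)$, $s\le0$; see \cite{DD}.

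\begin{Lemma}\label{lem:D}
Condition \textup{(D)} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The family is adapted and uniformly square integrable, and $\|E[\bar\xi(s+h)|\F_s]\|_2\le\kappa(h)$ for all members, with $\kappa$ as above.
\item The family consists of one process in $L^{2+\varepsilon}$ with $\sum_{k\ge1}k^{1/\varepsilon}\theta(k)<\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is the Cauchy-Schwarz inequality. Part (b) is essentially in \cite{DD}. For the natural filtration, $\|E[\bar\xi(s+h)|\F_s]\|_1\le d\,\theta(h)$. For $h\ge k\ge1$, truncating $\bar\xi(s)$ at $k^{1/\varepsilon}$ bounds the left side in (D) by
\[
c_k=d\,k^{1/\varepsilon}\theta(k)+2E\big[|\bar\xi(0)|^2\one_{\{|\bar\xi(0)|^\varepsilon>k\}}\big].
\]
This sequence is summable. Take $c_0=E|\bar\xi(0)|^2$ and $\kappa(h)=\min_{0\le k\le h}c_k$.
\end{proof}

For $\xi$ satisfying (D), let $\Gamma(h)=E[\bar\xi(0)\bar\xi(h)']$ and
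\begin{equation}\label{eq:I}
I_0=\int_\R\Gamma(h)\,dh,\qquad I_\delta=\sum_{k\in\Z}\Gamma(k\delta)\quad(0<\delta<\infty),\qquad I_\infty=\Gamma(0).
\end{equation}

\section{Local polynomial $M$-estimation}\label{sec3}
Let $\Theta\subset\R^d$ be compact, let $\Phi(z,\vt)$ be a measurable contrast, and put $M(v,\vt)=E\Phi(\tilde Z_v(0),\vt)$.

\begin{named}{(M1)}
The function $M(u,\cdot)$ has a unique minimizer $\vt^*$ in $\Theta$, and $\Theta$ contains an open ball $\Theta_0$ with center $\vt^*$.
\end{named}

The kernel $K\ge0$ has bounded variation, vanishes outside $[-1,1]$ and has integral one. It may be discontinuous or one-sided. Fix a degree $r\ge0$. For $\beta=(\beta_0,\dots,\beta_r)\in\R^{d(r+1)}$ write $p_\beta(x)=\sum_j\beta_jx^j$. As in \cite{KL}, we minimize over the compact set $\mathcal B=\{\beta:p_\beta([-1,1])\subset\Theta\}$ the function
\[
M_N(\beta)=\sum_{|i|\le m_N}w_i\,\Phi\big(Z_N(\tau_i),p_\beta(x_i)\big),\qquad w_i=\lambda_NK(x_i).
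\]
Let $\hat\beta_N\in\mathcal B$ be measurable with
\begin{equation}\label{eq:approx}
M_N(\hat\beta_N)\le\min_{\mathcal B}M_N+o_P(1/n_N).
\end{equation}
The estimator is $\hat\vt_N=p_{\hat\beta_N}(0)$. The case $r=0$ is the estimator of \cite{S}. We put $\beta^*=(\vt^*,0,\dots,0)$, which is an interior point of $\mathcal B$.

\subsection{Consistency}\label{sec31}
\begin{named}{(M2)}
For each $\vt\in\Theta$, the function $\Phi(\cdot,\vt)$ is regular and $\Phi(\tilde Z_u(\cdot),\vt)$ is $\delta$-ergodic. There is a regular $G$ with $|\Phi(z,\vt_1)-\Phi(z,\vt_2)|\le G(z)|\vt_1-\vt_2|$ on $\Theta$.
\end{named}

\begin{Theorem}\label{thm:cons}
Under \textup{(M1)} and \textup{(M2)}, $\hat\beta_N\to\beta^*$ in probability. For this, an error $o_P(1)$ in \eqref{eq:approx} suffices.
\end{Theorem}

\subsection{Asymptotic normality}\label{sec32}
Our principal assumption asks for smoothness only after taking expectations.

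\begin{named}{(DC)}
On $\Theta_0$ we have $\Phi=\Phi_1-\Phi_2$, where $\Phi_j(z,\cdot)$ is convex with a jointly measurable subgradient $\psi_j(z,\cdot)$. For $j=1,2$:
\begin{enumerate}[label=(\roman*)]
\item the functions $\Phi_j(\cdot,\vt)$, $\vt\in\Theta_0$, are uniformly regular;
\item $M_j(v,\vt)=E\Phi_j(\tilde Z_v(0),\vt)$ is $C^2$ in $\vt$, and $\nabla^2M_j$ is continuous at $(u,\vt^*)$;
\item the family $\{\psi_j(\tilde Z_v(\cdot),\vt):v\in U,\ \vt\in\Theta_0\}$ satisfies \textup{(D)}.
\end{enumerate}
We then put $\psi=\psi_1-\psi_2$.
\end{named}

For smooth contrasts, (D) is needed only for a smaller family, specified in the theorem.

\begin{named}{(S)}
The function $\Phi(z,\cdot)$ is $C^2$ on $\Theta_0$. Each entry of $H=\nabla^2\Phi(\cdot,\vt^*)$ is regular, and each entry of $H(\tilde Z_u(\cdot))$ is $\delta$-ergodic. Moreover, $|\nabla^2\Phi(z,\vt)-H(z)|\le G(z)\varpi(|\vt-\vt^*|)$ with $\varpi$ bounded, non-decreasing and $\varpi(0+)=0$. We then put $\psi=\nabla\Phi$.
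\end{named}

The last assumption serves to make the bias explicit. It concerns only the smoothness of the parameter curve and involves no derivative process.

\begin{named}{(B)}
There is a curve $\vt^*(\cdot):U\to\Theta_0$ with $\vt^*(u)=\vt^*$ and $\nabla M(v,\vt^*(v))=0$. For a polynomial $\Pi$ of degree at most $r$ with $\Pi(0)=\vt^*$ and a continuous function $\bb$,
\begin{equation}\label{eq:B}
\sqrt{n_N}\big(\vt^*(u+b_Nx)-\Pi(b_Nx)\big)\to\bb(x)\quad\text{uniformly on }[-1,1].
\end{equation}
\end{named}

Let $\bx=(1,x,\dots,x^r)'$ and $\Lambda=\int K(x)\bx\bx'dx$, which is positive definite. The equivalent kernel $K_r(x)$ is the first coordinate of $K(x)\Lambda^{-1}\bx$, so that $K_0=K$. Put
\[
\xi(s)=\psi(\tilde Z_u(s),\vt^*),\qquad V=\nabla^2M(u,\vt^*),\qquad M_N^\circ(\beta)=\sum_iw_iM(\tau_i,p_\beta(x_i)),
\]
and define $I_\delta$ by \eqref{eq:I} for this process $\xi$.

\begin{Theorem}\label{thm:main}
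Assume \textup{(M1)} and \textup{(M2)}, that $\xi$ is $\delta$-ergodic and that $V$ is positive definite. In each of the three cases below,
\begin{equation}\label{eq:main}
\begin{aligned}
\sqrt{n_N}(\hat\vt_N-\vt_N)&=-V^{-1}\sqrt{n_N}\,\lambda_N\sum_iK_r(x_i)\xi(s_i)+o_P(1)\\
&\overset{d}{\longrightarrow}\mathcal N\Big(0,\int K_r^2\,dx\;V^{-1}I_\delta V^{-1}\Big).
\end{aligned}
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Assumption \textup{(DC)} holds, with no further condition on $b_N$. For large $N$, the deterministic function $M_N^\circ$ has a unique critical point $\beta_N$ in a fixed ball around $\beta^*$, and $\vt_N=p_{\beta_N}(0)\to\vt^*$. If $r=0$, then
\begin{equation}\label{eq:bias0}
\vt_N-\vt^*=-(V^{-1}+o(1))\sum_iw_i\nabla M(\tau_i,\vt^*).
\end{equation}
\item Assumption \textup{(B)} holds and $\vt_N=\vt^*+n_N^{-1/2}\int K_r\bb\,dx$. In addition, either
\begin{enumerate}[label=(b\arabic*)]
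\item \textup{(DC)} holds, or
\item \textup{(S)} holds, the functions $\Phi(\cdot,\vt)$, $\vt\in\Theta_0$, are uniformly regular, and the family $\{\psi(\tilde Z_v(\cdot),\vt^*(v)):v\in U\}$ satisfies \textup{(D)}.
\end{enumerate}
\item Assumption \textup{(S)} holds, $\psi(\cdot,\vt^*)$ is regular, the single process $\xi$ satisfies \textup{(D)}, $n_Nb_N^2\to0$, and $\vt_N=\vt^*$.
\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{sec63}.\end{proof}

\begin{Remark}
Theorem 3.5 of \cite{S} is contained in case (c) with $r=0$, $\delta>0$ and $K=\frac12\one_{[-1,1]}$. Its hypotheses (c), (d), (f) and (h) give the required regularity and the envelope $G$. Its hypothesis (e) gives \textup{(D)} by Lemma \ref{lem:D}(b), and (e) and (g) give $\infty$-ergodicity under \textup{(O2)}. Under \textup{(O1)} we read the ergodicity assumption of \cite{S} as ergodicity of the sampled sequence, which is what the proof there uses.
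\end{Remark}

\begin{Remark}
Let $\delta<\infty$, let $\vt^*(\cdot)$ have $k$ derivatives at $u$, and take $r=k-1$ and $b_N=N^{-1/(2k+1)}$. Then \eqref{eq:B} holds with the Taylor polynomial $\Pi$ and
\[
\bb(x)=\lim_N\big(\sqrt{n_N}\,b_N^k\big)\,\frac{x^k}{k!}\,\frac{d^k\vt^*}{dv^k}(u).
\]
So case (b) gives the rate $N^{-k/(2k+1)}$.

No estimator has a faster rate uniformly over curves with bounded $k$-th derivative. To see this, take the model of Section \ref{sec4} with Brownian noise and the coefficient functions $1$ and $1+b_N^k\varphi((\cdot-u)/b_N)$, where $\varphi\ge0$ is a smooth bump with $\varphi(0)>0$. By Girsanov's theorem, the Kullback-Leibler divergence between the path laws is $O(Nb_N^{2k+1})=O(1)$. The standard two-point bound \cite[Theorem 2.2]{T} applies.
\end{Remark}

Cases (a) and (b) use one filtration for all $v\in U$. The next result shows that dependence conditions on each $\tilde Y_v$ separately cannot replace this. In particular, the bandwidth condition in case (c), and in \cite[Theorem 3.5]{S}, is sharp.

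\begin{Proposition}\label{prop:sharp}
Let $\delta_N=1/N$, $r=0$, $K=\frac12\one_{[-1,1]}$, $\Theta=[-1,1]$ and $\Phi(z,\vt)=(z_1-\vt)^2$. Suppose that $\limsup n_Nb_N^2>0$. Then there are processes satisfying \eqref{LS} for all $q$ such that each $\tilde Y_v$ is a centered Gaussian process with covariance $e^{-|h|}$, but the convergence in \eqref{eq:main} fails for every deterministic sequence $\vt_N$.
\end{Proposition}
\begin{proof}See Section \ref{sec63}.\end{proof}

\section{Least squares and robust estimation for time-varying L\'evy-driven Ornstein-Uhlenbeck processes}\label{sec4}
Let $L$ be a centered two-sided L\'evy process with $\Sigma_L=\mathrm{Var}\,L(1)\in(0,\infty)$, and let $a:\R\to\R$ be Lipschitz with $\inf a>0$. By \cite[Proposition 5.3]{SS}, the processes
\[
Y_N(t)=\int_{-\infty}^{Nt}e^{-\int_s^{Nt}a(y/N)dy}L(ds),\qquad \tilde Y_v(t)=\int_{-\infty}^te^{-a(v)(t-s)}L(ds)
\]
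satisfy \eqref{LS} for $q=2$. Write $\varepsilon_v(s)=\tilde Y_v(s+\Delta)-e^{-\Delta a(v)}\tilde Y_v(s)$. Let $\alpha=a(u)$ be an interior point of $\Theta\subset(0,\infty)$, and consider the contrast
\[
\Phi(z,\vt)=\rho(z_0-e^{-\Delta\vt}z_1).
\]

\begin{Theorem}\label{thm:OU}
Suppose that \eqref{eq:B} holds for $\vt^*(\cdot)=a$. In both cases below,
\[
\sqrt{n_N}(\hat\vt_N-\alpha)\overset d\longrightarrow\mathcal N\Big(\int K_r\bb\,dx,\ \Sigma_\delta\int K_r^2dx\Big).
\]
\begin{enumerate}[label=(\alph*)]
\item Let $\rho(y)=y^2$. Then $\Sigma_\delta=\Delta^{-2}\sum_{|k|\delta<\Delta}(e^{2\alpha(\Delta-|k|\delta)}-1)$ for $0<\delta<\infty$, and
\[
\Sigma_0=\frac{e^{2\alpha\Delta}-1-2\alpha\Delta}{\alpha\Delta^2},\qquad \Sigma_\infty=\frac{e^{2\alpha\Delta}-1}{\Delta^2}.
\]
\item Let $\rho=\rho_1-\rho_2$ with $\rho_1,\rho_2$ convex and Lipschitz, and let $\dot\rho$ be its right derivative. Assume that $\varepsilon_v(0)$ has a density $f_v(y)$ that is bounded and continuous on $U\times\R$. Assume also that $y\mapsto E\rho(\varepsilon_u(0)-y)$ has its unique minimum at $0$ and that $\nu=\int f_u\,d\dot\rho>0$. Then \textup{(DC)} holds and $\Sigma_\delta=I_\delta/V^2$. For $\delta\ge\Delta$,
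\[
\Sigma_\delta=\frac{2\alpha e^{2\alpha\Delta}\,E[\dot\rho(\varepsilon_u(0))^2]}{\Delta^2\Sigma_L\nu^2}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{sec64}.\end{proof}

Part (a) needs two moments of $L$, whereas \cite[Theorem 4.7]{S} needs more than four. The density condition in (b) holds by Fourier inversion if $L$ has a Gaussian component or is normal-inverse Gaussian. If moreover $f_u$ is symmetric and strictly decreasing on $[0,\infty)$, then (b) covers $\rho(y)=|y|$ and the non-convex, non-differentiable loss $\rho(y)=\min(y^2,c^2)$.

\section{Quasi-maximum likelihood and Whittle estimation for time-varying state space models}\label{sec5}
Let $L$ be a centered L\'evy process with unit variance and $\vt^*(\cdot)$ a curve in $\Theta$. For square matrices $A_\vt$ and vectors $B_\vt,C_\vt$, where $C_\vt$ absorbs the scale of the noise, put
\[
\tilde Y^\vt(t)=\int_{-\infty}^tB_\vt'e^{A_\vt(t-s)}C_\vt L(ds),\qquad \tilde Y_v=\tilde Y^{\vt^*(v)},\qquad \vt^*=\vt^*(u).
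\]
Let $f_\vt$ be the spectral density of $(\tilde Y^\vt(k\Delta))_{k\in\Z}$. Let $\sum_{k\ge0}\pi_k(\vt)\tilde Y^\vt(-k\Delta)$, with $\pi_0=1$, be its linear innovation, and let $\sigma_\vt^2$ be the innovation variance. The quasi-likelihood contrast is
\[
\Phi(z,\vt)=\log(2\pi\sigma_\vt^2)+\sigma_\vt^{-2}\Big(\sum_{k\ge0}\pi_k(\vt)z_k\Big)^2.
\]

For $r=0$ and $N\delta_N=\Delta$, two estimators in \cite{S} use only the data $Y_i=Y_N(\tau_i)$, $|i|\le m_N$. The truncated estimator $\hat\vt_N^{T}$ minimizes the function obtained from $M_N$ by dropping the term $i=m_N$ and replacing $Y_i$ by $0$ for $i<-m_N$. The Whittle estimator $\hat\vt_N^W$ minimizes
\[
W_N(\vt)=\frac1{4m_N+2}\sum_{j=-2m_N}^{2m_N+1}\Big(\frac{\mathcal I_N(\omega_j)}{f_\vt(\omega_j)}+\log f_\vt(\omega_j)\Big),\qquad
\mathcal I_N(\omega)=\frac1{2\pi}\Big|\sum_k\sqrt{w_k}\,Y_ke^{-\ii k\omega}\Big|^2,
\]
where $\omega_j=\pi j/(2m_N+1)$. For the stationary theory see \cite{SchS,FM}.

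\begin{Theorem}\label{thm:SSM}
Assume that
\begin{enumerate}[label=(\roman*)]
\item $EL(1)^4<\infty$ and \eqref{LS} holds for $q=4$;
\item $A_\vt,B_\vt,C_\vt$ are $C^2$ on a neighborhood of $\Theta$, and the eigenvalues of $A_\vt$ have negative real parts;
\item $f_\vt>0$ on $[-\pi,\pi]$ for all $\vt\in\Theta$, and $f_\vt\ne f_{\vt^*}$ for $\vt\ne\vt^*$;
\item $\vt^*$ is interior and $V=\frac1{2\pi}\int_{-\pi}^\pi(\nabla\log f_{\vt^*})(\nabla\log f_{\vt^*})'d\omega$ is invertible.
\end{enumerate}
Then Theorem \ref{thm:main}(a) applies for every $r$, $K$ and $\delta$, and so does Theorem \ref{thm:main}(b) if \eqref{eq:B} holds. If $r=0$ and $N\delta_N=\Delta$, then $\hat\vt_N^T$ and $\hat\vt_N^W$ satisfy \eqref{eq:main} with the same $\vt_N$. In particular, the three estimators differ by $o_P(n_N^{-1/2})$.

If $r=0$, $K$ is symmetric, $\vt^*(\cdot)$ is $C^2$ near $u$ and $n_Nb_N^4=O(1)$, one may take
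\begin{equation}\label{eq:Wbias}
\vt_N=\vt^*+\frac{b_N^2}{4\pi}\int x^2K(x)dx\;V^{-1}\int_{-\pi}^\pi\partial_v^2f_{\vt^*(v)}\big|_{v=u}\,\frac{\nabla f_{\vt^*}}{f_{\vt^*}^2}\,d\omega.
\end{equation}
\end{Theorem}
\begin{proof}See Section \ref{sec65}.\end{proof}

Sufficient conditions for (i) are given in \cite[Proposition 5.3]{S}, and (iii) is what the minimality and identifiability assumptions of \cite{S} provide. The bias \eqref{eq:Wbias} is the analog of the one found in \cite{DG} for linear processes in discrete time.

\section{Proofs}\label{sec6}
We drop the index $N$ from $n_N,m_N,b_N,h_N,\lambda_N$ and put $\ell=n\lambda$. Thus $\ell=1$ if $\delta>0$ and $\ell=h$ if $\delta=0$, so that $\ell\le C\min(1,h)$. We write $\bx_i$ for $\bx$ at $x=x_i$.

\subsection{Auxiliary results}
Call a uniformly bounded array of complex random variables $g_i=g_{N,i}$, vanishing for $|i|>m$, \emph{slowly varying} if for every $J$
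\[
\max_{0\le j\le J/\ell}\lambda\sum_iE|g_{i+j}-g_i|\to0.
\]
Products of such arrays are slowly varying. Since $\lambda J/\ell=J/n\to0$, examples are indicators of intervals in the window, and $g(x_i)$ for $g$ continuous or of bounded variation on $[-1,1]$ and zero elsewhere.

\begin{Lemma}\label{lem:lln}
If $A$ is real, stationary, integrable and $\delta$-ergodic and $(g_i)$ is slowly varying, then $\lambda\sum_ig_i\bar A(s_i)\to0$ in $L^1$.
\end{Lemma}
\begin{proof}
Let $J\in\N$, $J_N=\lceil J/\ell\rceil$ and $0\le j<J_N$. The sum equals $\lambda\sum_ig_{i+j}\bar A(s_{i+j})$. For every $y>0$, replacing $g_{i+j}$ by $g_i$ changes it in $L^1$ by at most
\[
y\lambda\sum_iE|g_{i+j}-g_i|+CE\big[|\bar A(0)|\one_{\{|\bar A(0)|>y\}}\big].
\]
So the change is $o(1)$ uniformly in $j$. Averaging over $j$ bounds the $L^1$-norm of the sum by $C\|J_N^{-1}\sum_{j<J_N}\bar A(jh)\|_1+o(1)$.

By $L^1$-continuity, the last norm tends to $\|J^{-1}\int_0^J\bar A(s)ds\|_1$ if $\delta=0$ and to $\|J^{-1}\sum_{j<J}\bar A(j\delta)\|_1$ if $0<\delta<\infty$. Both vanish as $J\to\infty$ by the ergodic theorem. If $\delta=\infty$, the values of $A$ clipped at $\pm y$ are asymptotically uncorrelated. The upper limit of the norm is then at most $yJ^{-1/2}+2E(|A(0)|-y)_+$. Let $J\to\infty$ and then $y\to\infty$.
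\end{proof}

\begin{Lemma}\label{lem:var}
Let $\Xi$ satisfy \textup{(D)}. There is a function $\Psi$ with $\Psi(0+)=0$ such that
\[
\Big\|\lambda\sum_{|i|\le m}c_i'\big(\bar\xi_i(s_i)-\bar\zeta_i(s_i)\big)\Big\|_2\le n^{-1/2}\Psi(\epsilon)
\]
for all vectors $|c_i|\le1$ and all $\xi_i,\zeta_i\in\Xi$ with $\|\xi_i(s_i)-\zeta_i(s_i)\|_2\le\epsilon$.
\end{Lemma}
\begin{proof}
Two summands at distance $j$ have covariance at most $\min(\epsilon^2,4\kappa(jh))$ in absolute value. As $n\lambda^2(2m+1)\le C\min(1,h)$, we can take $\Psi(\epsilon)^2=C\epsilon^2+C\int_0^\infty\min(\epsilon^2,4\kappa(y))dy$.
\end{proof}

The next proof adapts the Lindeberg method for dependent variables of \cite{R,DM} to weights and to all sampling frequencies.

\begin{Lemma}\label{lem:clt}
Let $\xi$ be real, centered, stationary and $\delta$-ergodic, and let it satisfy \textup{(D)}. If $g$ is real, of bounded variation and zero outside $[-1,1]$, then $\sqrt n\lambda\sum_ig(x_i)\xi(s_i)\overset d\to\mathcal N(0,I_\delta\int g^2dx)$.
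\end{Lemma}
\begin{proof}
Put $g_k=g(x_k)$, $X_k=\sqrt{\ell\lambda}\,g_k\xi(s_k)$, $e_k=\exp(\ii\sum_{l\le k}X_l)$ and $\phi_k=Ee_k$. Note that $\sqrt{\ell\lambda}=\sqrt n\lambda=\ell/\sqrt n$. Hence, for fixed $J$,
\begin{equation}\label{eq:short}
\sum_{0\le l\le J/\ell}\|X_{k-l}\|_2=O(n^{-1/2}).
\end{equation}
All estimates below are uniform in $k$. Since $E[X_k^2\min(1,|X_k|)]=o(\lambda)$,
\[
\phi_k-\phi_{k-1}=\ii E[e_{k-1}X_k]-\tfrac12E[e_{k-1}X_k^2]+o(\lambda).
\]
Since $EX_k=0$ and $e_l=1$ for $l<-m$,
\[
E[e_{k-1}X_k]=\sum_{j\ge1}E[(e_{k-j}-e_{k-j-1})X_k].
\]

Fix $J>0$, not a multiple of $\delta$ if $0<\delta<\infty$, and put $\epsilon_J=\kappa(J)+\int_J^\infty\kappa(y)dy$. The variable $e_{k-j}-e_{k-j-1}$ is $\F_{s_{k-j}}$-measurable and bounded by $|X_{k-j}|$. By (D), the terms with $j>J/h$ contribute at most $C\ell\lambda\sum_{j>J/h}\kappa(jh)\le C\lambda\epsilon_J$. For the other terms we use
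\[
|e_{k-j}-e_{k-j-1}-\ii X_{k-j}e_{k-1}|\le|X_{k-j}|\min\Big(2,\sum_{l=1}^j|X_{k-l}|\Big).
\]
The minimum tends to zero in probability by \eqref{eq:short}, and the products $\xi(s)\xi(t)$ are uniformly integrable. So each of these at most $CJ/\ell$ terms equals $\ii E[e_{k-1}X_{k-j}X_k]+o(\ell\lambda)$.

Next replace $g_{k-j}$ by $g_k$ in these terms. As $\sum_k|g_{k-j}-g_k|\le Cj$, the error summed over $j$ and $k$ is at most $C\ell\lambda(J/\ell)^2=CJ^2/n$. Therefore
\[
\phi_k-1=-\frac\lambda2\sum_{l\le k}g_l^2E[e_{l-1}A_N(s_l)]+O(\epsilon_J)+o(1),
\]
where $A_N(s)=\ell\,\xi(s)\big(\xi(s)+2\sum_{1\le j\le J/h}\xi(s-jh)\big)$. By $L^2$-continuity, $A_N(s)$ converges in $L^1$, uniformly in $s$, to
\[
A(s)=\begin{cases}2\xi(s)\int_0^J\xi(s-y)dy,&\delta=0,\\
\xi(s)^2+2\xi(s)\sum_{1\le j\le J/\delta}\xi(s-j\delta),&0<\delta\le\infty.\end{cases}
\]
The sum is empty for $\delta=\infty$. The process $A$ is $\delta$-ergodic and $|EA(0)-I_\delta|\le C\epsilon_J$.

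For any sequence $k_N$, the array $g_l^2e_{l-1}\one_{\{l\le k_N\}}$ is slowly varying by \eqref{eq:short}. We apply Lemma \ref{lem:lln} and then let $J\to\infty$ to obtain
\[
\max_{|k|\le m}\Big|\phi_k-1+\frac{\lambda I_\delta}2\sum_{l\le k}g_l^2\phi_{l-1}\Big|\to0.
\]
The products $\prod_{l\le k}(1-\lambda I_\delta g_l^2/2)$ solve this recursion without error. By the discrete Gronwall inequality, $\phi_m\to\exp(-\frac12I_\delta\int g^2dx)$. Replacing $g$ by $tg$, $t\in\R$, completes the proof.
\end{proof}

\begin{Lemma}\label{lem:peel}
Let $Q$ be a quadratic form, and let $f_N=Q+q_N+R_N$ be random convex functions on a fixed ball around $0$ in $\R^k$, with $q_N$ deterministic. Suppose that for each $\eta_N\to0$ there is $\epsilon_N\to0$ with
\[
|q_N(t)|\le\epsilon_N|t|^2,\qquad E|R_N(t)|\le\epsilon_N\big(|t|n^{-1/2}+n^{-1}\big),\qquad |t|\le\eta_N.
\]
Then, for each $\eta_N\to0$,
\[
\sup_{|t|\le\eta_N}\frac{|f_N(t)-Q(t)|}{|t|^2+n^{-1}}\overset P\longrightarrow0.
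\]
\end{Lemma}
\begin{proof}
Fix $\epsilon>0$. There are $\gamma>0$ and a finite set $T\subset\{|t|<2\}$ such that every convex $f$ on $\{|t|<2\}$ satisfies
\begin{equation}\label{eq:net}
\max_T|f-Q|\le\gamma\quad\Longrightarrow\quad\sup_{|t|\le1}|f-Q|\le\epsilon.
\end{equation}
Otherwise some sequence of convex functions would converge to $Q$ on a dense subset of the open ball, but not uniformly on $\{|t|\le1\}$. This is impossible, since for convex functions convergence on a dense set implies locally uniform convergence \cite[Theorem 10.8]{Ro}.

We may assume $\eta_N\ge n^{-1/2}$. Consider the radii $a_j=2^jn^{-1/2}$, $j\ge0$, with $a_j<2\eta_N$, and take $\epsilon_N$ for the sequence $4\eta_N$. For large $N$ we have $|q_N(a_jt)|\le\gamma a_j^2/2$ for all these $j$ and all $t\in T$. By Markov's inequality,
\[
P\big(|R_N(a_jt)|>\gamma a_j^2/2\text{ for some $j$ and }t\in T\big)\le\frac{2\epsilon_N\,\#T}\gamma\sum_{j\ge0}(2^{1-j}+4^{-j})\to0.
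\]
Outside this event, \eqref{eq:net} applies to each function $t\mapsto a_j^{-2}f_N(a_jt)$. Thus $|f_N-Q|\le\epsilon a_j^2$ on $\{|t|\le a_j\}$. Given $|t|\le\eta_N$, the smallest $a_j\ge|t|$ is among these radii and satisfies $a_j^2\le4|t|^2+n^{-1}$.
\end{proof}

\subsection{Proof for Section \ref{sec31}}
\begin{proof}[Proof of Theorem \ref{thm:cons}]
The function $M_\infty(\beta)=\int K(x)M(u,p_\beta(x))dx$ is Lipschitz on $\mathcal B$. By (M1), any minimizer satisfies $p_\beta=\vt^*$ on a set of positive measure and therefore equals $\beta^*$.

Fix $\beta$, and approximate $p_\beta$ within $\epsilon$ by a step function with values in $\Theta$. This changes $M_\infty(\beta)$, and $M_N(\beta)$ in $L^1$, by at most $C\epsilon$. For the finitely many values of the step function, replacing $Z_N(\tau_i)$ by $\tilde Z_u(s_i)$ costs $O(b+1/N)$ in $L^1$. Lemma \ref{lem:lln} now gives $M_N(\beta)\to M_\infty(\beta)$ in $L^1$. The Lipschitz constant of $M_N$ is at most $C\sum_iw_iG(Z_N(\tau_i))=O_P(1)$. So the convergence is uniform on $\mathcal B$ in probability, and the claim follows.
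\end{proof}

\subsection{Proofs for Section \ref{sec32}}\label{sec63}
We first show that the scores inherit the continuity we need from the contrast.

\begin{Lemma}\label{lem:score}
Let $(F,\chi)=(\Phi_j,\psi_j)$ under \textup{(DC)}, or $(F,\chi)=(\Phi,\psi)$ in case (b2). Then
\begin{equation}\label{eq:cont}
\sup_s\|\chi(\tilde Z_v(s),\vt)-\chi(\tilde Z_u(s),\vt^*)\|_1\to0\quad\text{as }(v,\vt)\to(u,\vt^*).
\end{equation}
In case (b2), moreover, $\|\psi(Z_N(t),\vt)-\psi(\tilde Z_t(Nt),\vt)\|_1\le CN^{-1/2}$ for large $N$, uniformly for $t\in U$ and $\vt$ near $\vt^*$.
\end{Lemma}
\begin{proof}
For a unit vector $e$ put $D_\eta(z,\vt)=(F(z,\vt+\eta e)-F(z,\vt))/\eta$. For small $\eta>0$ and $(v,\vt)$ near $(u,\vt^*)$,
\begin{equation}\label{eq:interp}
\|e'\chi(\tilde Z_v(s),\vt)-D_\eta(\tilde Z_v(s),\vt)\|_1\le C\eta.
\end{equation}
Under (DC) this holds because $D_{-\eta}\le e'\chi\le D_\eta$, and the expectation of $D_\eta-D_{-\eta}$ is a second difference of $M_j(v,\cdot)$ divided by $\eta$. Under (S) it follows from Taylor's formula, which also gives \eqref{eq:interp} with $Z_N(t)$ in place of $\tilde Z_v(s)$.

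Next, $\|F(\tilde Z_v(s),\vt_1)-F(\tilde Z_u(s),\vt_2)\|_1\le C(|v-u|+|\vt_1-\vt_2|)$. This follows from uniform regularity together with the $L^1$-boundedness of the subgradients or of $G$. Hence the norm in \eqref{eq:cont} is at most $C\eta+C(|v-u|+|\vt-\vt^*|)/\eta$. Likewise, the norm in the last claim is at most $C\eta+C/(N\eta)$, and we take $\eta=N^{-1/2}$.
\end{proof}

Within a family satisfying (D), uniform square integrability turns \eqref{eq:cont} into convergence in $L^2$. Also, $E\psi(\tilde Z_v(0),\vt)=\nabla M(v,\vt)$. Under (S) this is dominated convergence. Under (DC) it holds because $E\psi_j$ is a subgradient of the differentiable function $M_j(v,\cdot)$. In particular, $E\xi(0)=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mathbb V=\Lambda\otimes V$ and $T_N=\sum_iw_i\bx_i\otimes\xi(s_i)$. By Lemma \ref{lem:clt}, $T_N=O_P(n^{-1/2})$. In each case we choose deterministic points $\beta_N\to\beta^*$ and a vector $\mu$ such that
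\begin{equation}\label{eq:quad}
M_N(\beta_N+t)-M_N(\beta_N)=t'(T_N-n^{-1/2}\mu)+\tfrac12t'\mathbb Vt+o_P(1)\,(|t|^2+n^{-1}),
\end{equation}
uniformly on $|t|\le\eta_N$ for every $\eta_N\to0$.

\emph{Step 1: the centers.} Under (DC),
\[
\nabla^2M_N^\circ(\beta)=\sum_iw_i\bx_i\bx_i'\otimes\nabla^2M(\tau_i,p_\beta(x_i)).
\]
For large $N$ this matrix is uniformly positive definite on a fixed ball around $\beta^*$, and $\nabla M_N^\circ(\beta^*)\to0$ by \eqref{eq:cont}. So $M_N^\circ$ has exactly one critical point in the ball, and it tends to $\beta^*$. In case (a) we take this point as $\beta_N$, and $\mu=0$. Expanding $\nabla M_N^\circ$ between $\beta^*$ and $\beta_N$ gives \eqref{eq:bias0}.

In case (b) we define $\beta_N$ by $p_{\beta_N}(x)=\Pi(bx)$ and put $\mu=\int K(x)\,\bx\otimes V\bb(x)\,dx$. Since $\nabla M(\tau_i,\vt^*(\tau_i))=0$, under (DC) we have $\sqrt n\,\nabla M(\tau_i,\Pi(bx_i))=-V\bb(x_i)+o(1)$ uniformly in $i$. Thus, in cases (a) and (b1),
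\begin{equation}\label{eq:drift}
\sqrt n\,\nabla M_N^\circ(\beta_N)\to-\mu.
\end{equation}
In case (c) we take $\beta_N=\beta^*$ and $\mu=0$.

\emph{Step 2: proof of \eqref{eq:quad} under \textup{(DC)}.} Fix $j\in\{1,2\}$ and define $M_{N,j}$ and $M_{N,j}^\circ$ with $\Phi_j$ in place of $\Phi$. Let $\xi_j(s)=\psi_j(\tilde Z_u(s),\vt^*)$ and $T_{N,j}=\sum_iw_i\bx_i\otimes\bar\xi_j(s_i)$. Because $w_i\ge0$, the function
\[
f_N(t)=M_{N,j}(\beta_N+t)-M_{N,j}(\beta_N)-t'\big(\nabla M_{N,j}^\circ(\beta_N)+T_{N,j}\big)
\]
is convex on a fixed ball. Put $Q(t)=\frac12t'(\Lambda\otimes\nabla^2M_j(u,\vt^*))t$ and
\[
q_N(t)=M_{N,j}^\circ(\beta_N+t)-M_{N,j}^\circ(\beta_N)-t'\nabla M_{N,j}^\circ(\beta_N)-Q(t).
\]
By (DC)(ii), $q_N$ satisfies the condition of Lemma \ref{lem:peel}.

Consider $R_N=f_N-Q-q_N$. By (DC)(i), replacing $Z_N(\tau_i)$ by $\tilde Z_{\tau_i}(s_i)$ changes $R_N(t)$ in $L^1$ by at most $C/N=o(1/n)$. An increment of a convex function along a segment is the integral of any choice of subgradients. So after this replacement $R_N(t)$ equals
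\[
\int_0^1\sum_iw_i\,p_t(x_i)'\big(\bar\zeta_{i,y}(s_i)-\bar\xi_j(s_i)\big)\,dy,\qquad
\zeta_{i,y}(s)=\psi_j\big(\tilde Z_{\tau_i}(s),p_{\beta_N+yt}(x_i)\big).
\]
By Lemma \ref{lem:score}, $\|\zeta_{i,y}(s_i)-\xi_j(s_i)\|_2\to0$ uniformly in $i$, $y$ and $|t|\le\eta_N$. By Lemma \ref{lem:var}, the integral has $L^2$-norm $o(1)|t|n^{-1/2}$. Hence Lemma \ref{lem:peel} applies. Subtracting its conclusions for $j=1$ and $j=2$ and using \eqref{eq:drift} gives \eqref{eq:quad}.

\emph{Step 3: proof of \eqref{eq:quad} under \textup{(S)}.} For $\eta_N\to0$,
\begin{equation}\label{eq:hess}
E\sum_iw_i\sup_{|\vt-\vt^*|\le\eta_N}\big|\nabla^2\Phi(Z_N(\tau_i),\vt)-H(\tilde Z_u(s_i))\big|\le C\big(\varpi(\eta_N)+b+N^{-1}\big)\to0.
\end{equation}
Since $V=EH(\tilde Z_u(0))$, Lemma \ref{lem:lln} shows that $\nabla^2M_N\to\mathbb V$ in probability, uniformly on shrinking neighborhoods of $\beta^*$. It remains to prove
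\begin{equation}\label{eq:grad}
\nabla M_N(\beta_N)=T_N-n^{-1/2}\mu+o_P(n^{-1/2}).
\end{equation}
In case (c), regularity gives $\|\nabla M_N(\beta^*)-T_N\|_1\le C(b+1/N)=o(n^{-1/2})$.

In case (b2) we expand the score around the curve, as in \cite{KL}. By \eqref{eq:B} and \eqref{eq:hess},
\[
\nabla M_N(\beta_N)=\sum_iw_i\bx_i\otimes\psi(Z_N(\tau_i),\vt^*(\tau_i))-\frac1{\sqrt n}\sum_iw_i\bx_i\otimes H(\tilde Z_u(s_i))\bb(x_i)+o_P(n^{-1/2}).
\]
The second sum tends to $\mu$ by Lemma \ref{lem:lln}. In the first sum, Lemma \ref{lem:score} lets us replace $Z_N(\tau_i)$ by $\tilde Z_{\tau_i}(s_i)$ at a cost $O_P(N^{-1/2})=o_P(n^{-1/2})$. The new scores are centered, and their $L^2$-distance from $\xi(s_i)$ tends to zero uniformly. Lemma \ref{lem:var} gives \eqref{eq:grad}.

\emph{Step 4: conclusion.} The remaining argument is standard; see \cite{P85}. Put $\hat t=\hat\beta_N-\beta_N$ and $t^\circ=-\mathbb V^{-1}(T_N-n^{-1/2}\mu)=O_P(n^{-1/2})$. By Theorem \ref{thm:cons}, there is $\eta_N\to0$ such that, with probability tending to one, $|\hat t|,|t^\circ|\le\eta_N$ and $\beta_N+t^\circ\in\mathcal B$. Evaluating \eqref{eq:quad} at both points and using \eqref{eq:approx} gives
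\[
\tfrac12(\hat t-t^\circ)'\mathbb V(\hat t-t^\circ)\le o_P(1)\big(|\hat t-t^\circ|^2+n^{-1}\big).
\]
Hence $\hat t=t^\circ+o_P(n^{-1/2})$. The first block of $t^\circ$ is $-V^{-1}\lambda\sum_iK_r(x_i)\xi(s_i)$, plus $n^{-1/2}\int K_r\bb\,dx$ in case (b). This proves the expansion in \eqref{eq:main}. Lemma \ref{lem:clt} and the Cram\'er-Wold device give the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $n_N=Nb_N$. Choose a subsequence $N_k$, with bandwidths $b_{(k)}$ and $n_{(k)}=N_kb_{(k)}$, such that $N_kb_{(k)}^3\ge c$, the $b_{(k)}$ decrease strictly, and $b_{(k+1)}\sqrt{n_{(k)}}\to0$. Let
\[
f(\omega)=\frac1{\pi(1+\omega^2)},\qquad \chi_k(\omega)=-N_k\omega\,\one_{\{|\omega|\le\pi/n_{(k)}\}}.
\]
Then $\int\chi_k^2f\,d\omega\le C/(N_kb_{(k)}^3)\le C$. Put $\chi(y,\omega)=\chi_k(\omega)$ if $b_{(k+1)}<|y-u|\le b_{(k)}$, and $\chi=0$ for all other $y$. With a Hermitian complex Gaussian white noise $W$, define
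\[
\tilde Y_v(s)=\int_\R\exp\Big(\ii s\omega+\ii\int_u^v\chi(y,\omega)dy\Big)\sqrt{f(\omega)}\,W(d\omega),\qquad Y_N(t)=\tilde Y_t(Nt).
\]
The phase is odd in $\omega$, so each $\tilde Y_v$ is real, and its covariance is $e^{-|h|}$. Minkowski's inequality gives \eqref{LS} for $q=2$, and Gaussianity gives it for all $q$.

Let $S_N$ be the arithmetic mean of $Y_N(\tau_i)$, $|i|\le m$. It is Gaussian and tends to zero in probability, so $\hat\vt_N=S_N+o_P(n^{-1/2})$. For $N=N_k$ and $|t-u|\le b_{(k)}$, replace $\int_u^t\chi(y,\omega)dy$ by $(t-u)\chi_k(\omega)$. This changes $Y_N(t)$ in $L^2$ by at most $Cb_{(k+1)}=o(n_{(k)}^{-1/2})$. Afterwards the phase on $|\omega|\le\pi/n_{(k)}$ is $N_ku\omega$, which does not depend on $t$. Averaging over $t$ leaves this frequency band unchanged, and so
\[
\liminf_kn_{(k)}\mathrm{Var}\,S_{N_k}\ge\lim_kn_{(k)}\int_{|\omega|\le\pi/n_{(k)}}f\,d\omega=2.
\]
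The variance in \eqref{eq:main} is $\frac12\sum_{j\in\Z}e^{-|j|}=\frac12+\frac1{e-1}<2$. As $S_N$ is Gaussian, no centering yields that limit.
\end{proof}

\subsection{Proof for Section \ref{sec4}}\label{sec64}
Here and in the next subsection, $\mathcal G_s$ is generated by the increments of $L$ up to time $s$, and $\F_s=\mathcal G_{s+\Delta}$. All ergodicity conditions hold because $\tilde Y_u$ is mixing.

\begin{proof}[Proof of Theorem \ref{thm:OU}]
The variable $\varepsilon_v(s)$ is independent of $\mathcal G_s$, and $E\tilde Y_u(0)^2=\Sigma_L/(2\alpha)$. At $z=\tilde Z_v(s)$,
\[
z_0-e^{-\Delta\vt}z_1=\varepsilon_v(s)-\gamma\tilde Y_v(s),\qquad \gamma=e^{-\Delta\vt}-e^{-\Delta a(v)}.
\]
Conditioning on $\mathcal G_s$ proves (M1) in both cases.

(a) The contrast and its derivatives are quadratic in $(z_0,z_1)$. So (M2), (S) and uniform regularity hold with $G=C(z_0^2+z_1^2)$, and $V=\Delta^2e^{-2\alpha\Delta}\Sigma_L/\alpha$. The score along the curve is $2\Delta e^{-\Delta a(v)}\tilde Y_v(s)\varepsilon_v(s)$. By independence of the factors, it is square integrable and $L^2$-continuous in $v$, hence uniformly square integrable on $U$. Its conditional mean given $\mathcal G_s$ is zero. Thus (B) holds, (D) holds with $\kappa=C\one_{[0,\Delta)}$, and case (b2) applies.

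For $0\le h<\Delta$, put $X_0=\tilde Y_u(0)$, $X_1=\int_0^he^{-\alpha(h-s)}L(ds)$ and $X_2=\int_h^\Delta e^{-\alpha(\Delta-s)}L(ds)$. Then
\[
\varepsilon_u(0)=e^{-\alpha(\Delta-h)}X_1+X_2,\qquad \tilde Y_u(h)=e^{-\alpha h}X_0+X_1,\qquad \varepsilon_u(h)=e^{-\alpha h}X_2+X_3,
\]
with $X_0,\dots,X_3$ independent and centered. Hence $E[\tilde Y_u(0)\varepsilon_u(0)\tilde Y_u(h)\varepsilon_u(h)]=e^{-2\alpha h}EX_0^2EX_2^2$. This gives $\Gamma(h)/V^2=\Delta^{-2}(e^{2\alpha(\Delta-|h|)}-1)_+$, and \eqref{eq:I} yields the stated variances.

(b) Put $\Phi_j(z,\vt)=\rho_j(z_0-e^{-\Delta\vt}z_1)+C_0|z_1|\vt^2$. Writing $\rho_j$ as a supremum of affine functions with bounded slopes shows that $\Phi_j$ is convex in $\vt>0$ for large $C_0$, with subgradient
\[
\psi_j(z,\vt)=\Delta e^{-\Delta\vt}z_1\dot\rho_j(z_0-e^{-\Delta\vt}z_1)+2C_0|z_1|\vt.
\]
The functions $\Phi_j$ are uniformly Lipschitz in $z$, and $|\psi_j|\le C|z_1|$. This gives (M2), (DC)(i) and uniform square integrability.

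The function $\varphi_{j,v}(y)=E\dot\rho_j(\varepsilon_v(0)-y)$ has derivative $-\int f_v(x+y)\,d\dot\rho_j(x)$. Both are bounded and continuous in $(v,y)$. We have $E[\psi_j(\tilde Z_v(s),\vt)|\mathcal G_s]=\chi(\tilde Y_v(s))$, where
\[
\chi(y)=\Delta e^{-\Delta\vt}y\,\varphi_{j,v}(\gamma y)+2C_0\vt|y|.
\]
Differentiating $\nabla M_j(v,\vt)=E\chi(\tilde Y_v(0))$ under the expectation gives (DC)(ii) and $V=\Delta^2e^{-2\alpha\Delta}\nu\Sigma_L/(2\alpha)$. Since $E\tilde Y_v(0)=0$, we also have $\nabla M(v,a(v))=0$.

Finally, $|\chi(y+x)-\chi(y)|\le C(1+|y|)|x|$. Write $\tilde Y_v(s)=X+e^{-a(v)h}\tilde Y_v(s-h)$, with $X$ independent of $\mathcal G_{s-h}$. By independence, $\|\chi(\tilde Y_v(s))-\chi(X)\|_2\le Ce^{-ch}$, so Lemma \ref{lem:D}(a) gives (DC)(iii). Thus case (b1) applies. Minimality at $0$ gives $E\dot\rho(\varepsilon_u(0))=0$, so $\Gamma(h)=0$ for $|h|\ge\Delta$. For $\delta\ge\Delta$ we obtain $\Sigma_\delta=\Gamma(0)/V^2$, which is the stated formula.
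\end{proof}

\subsection{Proof for Section \ref{sec5}}\label{sec65}
\begin{proof}[Proof of Theorem \ref{thm:SSM}]
\emph{Step 1: the coefficients.} We work on a small compact neighborhood of $\Theta$. By (ii), the autocovariances of $\tilde Y^\vt$ and their first two $\vt$-derivatives decay exponentially, uniformly in $\vt$. So $f_\vt$ and these derivatives extend to bounded analytic functions on a strip around the real axis. By (iii), $\mathrm{Re}f_\vt\ge c$ on a narrower strip. Hence the Fourier coefficients $\gamma_k(\vt)$ of $\log f_\vt$, and those of $1/f_\vt$, decay geometrically together with two derivatives. The Kolmogorov-Szeg\H{o} formulas state that
\[
\sigma_\vt^2=2\pi e^{\gamma_0},\qquad \sum_{k\ge0}\pi_kx^k=\exp\Big(-\sum_{k\ge1}\gamma_kx^k\Big),\qquad
\frac1{f_\vt(\omega)}=\frac{2\pi}{\sigma_\vt^2}\Big|\sum_{k\ge0}\pi_ke^{-\ii k\omega}\Big|^2.
\]
By Cauchy's estimates, the coefficients $c_{kl}=\pi_k\pi_l/\sigma_\vt^2$ and their first two derivatives are bounded by $C\varrho^{k+l}$ for some $\varrho<1$. Moreover,
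\begin{equation}\label{eq:Mspec}
M(v,\vt)=2\log(2\pi)+\frac1{2\pi}\int_{-\pi}^\pi\Big(\log f_\vt+\frac{f_{\vt^*(v)}}{f_\vt}\Big)d\omega.
\end{equation}
Since $\log y+1/y>1$ for $y\ne1$, (M1) holds. Differentiation gives $\nabla M(v,\vt^*(v))=0$ and the matrix $V$ in (iv).

\emph{Step 2: verification of \textup{(DC)}.} Let $G(z)=C_0(1+\sum_k\varrho^kz_k^2)$. For large $C_0$, it bounds the Lipschitz constant and the Hessian of $\Phi(z,\cdot)$. Then $\Phi_2=G(z)|\vt|^2$ and $\Phi_1=\Phi+\Phi_2$ are convex on $\Theta_0$. The function $G$, the $\Phi_j$ and the entries of their first two derivatives all have the form $q_0+\sum_{k,l}q_{kl}z_kz_l$ with $|q_{kl}|\le C\varrho^{\max(k,l)}$. So \eqref{LS} and the Cauchy-Schwarz inequality give (M2), (DC)(i) and (DC)(ii). They also show that $\psi_j(\tilde Z_v(0),\vt)$ is $L^2$-continuous on $U\times\Theta$, hence uniformly square integrable.

Delete the increments of $L$ before time $s+\Delta$. This makes $\tilde Z_v(s+h)$ independent of $\F_s$ and changes its $k$-th coordinate in $L^4$ by at most $C\min(1,e^{-c(h-k\Delta)})$. So it changes $\psi_j(\tilde Z_v(s+h),\vt)$ in $L^2$ by at most $Ce^{-ch}$, with a smaller $c$. Lemma \ref{lem:D}(a) gives (DC)(iii).

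By \eqref{eq:Mspec}, $\nabla M(v,\vt^*)=-\frac1{2\pi}\int(f_{\vt^*(v)}-f_{\vt^*})\nabla f_{\vt^*}/f_{\vt^*}^2\,d\omega$. For symmetric $K$ we have $\sum_iw_ix_i=0$. A second order expansion in $v$ then turns \eqref{eq:bias0} into \eqref{eq:Wbias}, up to an error $o(b^2)=o(n^{-1/2})$.

\emph{Step 3: the truncated and Whittle estimators.} Now $r=0$, $\lambda=1/n$ and $Z_N(\tau_i)=(Y_{i+1-k})_{k\ge0}$. We claim that each of the two objective functions equals $M_N+E_N$ plus a constant, where $E_N$ has $C^1$-norm $O_P(1/n)$.

The average of a function over the frequencies $\omega_j$ is the sum of its Fourier coefficients with index in $(4m+2)\Z$. The periodogram is a trigonometric polynomial of degree at most $2m$, with coefficients bounded by $\sum_iw_iY_i^2=O_P(1)$. By Step 1, replacing the average in $W_N$ by $\frac1{2\pi}\int_{-\pi}^\pi$ therefore causes an error $O_P(e^{-cm})$ in $C^1$-norm. Also, $\sum_iw_i=1+O(1/n)$.

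Put $\mathsf k_i=K(x_i)$ for $i\in\Z$. By Parseval's identity, up to constants and errors of the claimed size, all three objective functions have the form
\[
\log\sigma_\vt^2+\frac1n\sum_{k,l\ge0}c_{kl}(\vt)\sum_{i\in\Z}\mathsf k_i^{kl}\,Y_{i+1-k}Y_{i+1-l}.
\]
Here $\mathsf k_i^{kl}=\mathsf k_i$ for $M_N$, $\mathsf k_i^{kl}=\mathsf k_i\one_{\{\max(k,l)-m-1\le i<m\}}$ for the truncated function, and $\mathsf k_i^{kl}=(\mathsf k_{i+1-k}\mathsf k_{i+1-l})^{1/2}$ for $W_N$. A geometric mean lies between its two factors, and $K$ has bounded variation. So in every case
\[
\sum_i|\mathsf k_i^{kl}-\mathsf k_i|\le C(k+l+1).
\]
Since $\sup_{N,i}EY_i^2<\infty$ and $\sum_{k,l}(k+l+1)\varrho^{k+l}<\infty$, the claim follows.

Let $\check\vt_N$ be $\hat\vt_N^T$ or $\hat\vt_N^W$, and let $\hat\vt_N$ minimize $M_N$ exactly. Then
\[
0\le M_N(\check\vt_N)-M_N(\hat\vt_N)\le E_N(\hat\vt_N)-E_N(\check\vt_N)=O_P(1/n)\,|\check\vt_N-\hat\vt_N|.
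\]
The right side is $o_P(1)$, so both estimators are consistent by Theorem \ref{thm:cons}. It follows that the right side is in fact $o_P(1/n)$. Thus $\check\vt_N$ satisfies \eqref{eq:approx}, and Theorem \ref{thm:main} applies to it.
\end{proof}

\end{document}
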